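# Clique minors in faulty annealing lattices: the exact asymptotic yield and the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let each qubit of a Chimera, Pegasus or Zephyr chip with $n$ wires in each direction fail independently with probability $q$. The standard clique embeddings then reach only $O(\log n)$ logical qubits. For every sufficiently small constant $q$, we prove that the largest clique minor has order $(\nu(q)+o(1))n$, where $\nu(q)=1-\Theta(q)$ is the maximum-flow constant of the faulty lattice. Thus the treewidth upper bound is asymptotically attained. A polynomial-time algorithm comes within any factor $1-\varepsilon$ of the optimum. For Chimera and Zephyr we also prove that the order of the largest clique minor jumps from $\Theta(\sqrt{\log n})$ to $\Theta(n)$ exactly at the percolation threshold.

## 1. Introduction

A $K_k$ minor consists of $k$ disjoint, connected, pairwise adjacent vertex sets, called *chains*. The largest such $k$ is the Hadwiger number $\operatorname{had}(G)$. For a quantum annealer, it is the size of the largest fully connected problem that can be embedded. Always $\operatorname{had}(G)\le \operatorname{tw}(G)+1$, where tw denotes treewidth.

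### The model

Cut each of the lines $x=i$ and $y=j$ ($i,j\in\mathbb Z$) at half-integer points into bounded closed segments, called *qubits*. We also allow *rungs*. A rung is a unit segment joining parallel lines $2i$ and $2i+1$ at a position in $2\mathbb Z-\frac12$ that is interior to a qubit on both lines. Each closed half of a rung belongs to the qubit it meets.

If the pattern is periodic in both directions, the intersection graph $G$ of the qubits is a *wire lattice*. It is *symmetric* if the pattern has all the symmetries of a square about some centre. The three hardware families are wire lattices.

- **Chimera** has qubits of length $L$, cut at $L\mathbb Z+\frac12$, and no rungs. It is symmetric.
- **Pegasus** [7] has staggered qubits of length 12. Its odd couplers are rungs.
- **Zephyr** [8] has lines in groups of eight. Its qubits span two groups and have one of two offsets. It is symmetric if we order the offsets in each group as $0,1,1,0,0,1,1,0$ and place the rungs in the middle of each group.

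The chip $G_n$ consists of the qubits meeting $[1,n]^2$. The Chimera graph $\mathcal C_{N,N,L}$ is $G_{LN}$. Changing a boundary layer of bounded width does not affect our results.

Each qubit *works* independently with probability $p=1-q$, and $G_n(p)$ is the subgraph induced by the working qubits. We write "whp" for "with probability tending to 1 as $n\to\infty$".

### Previous results

Joining the $i$th horizontal line to the $i$th vertical line gives a $K_n$ minor of $G_n$. This is essentially Choi's embedding [2], and it is optimal up to an additive constant [1, 7].

For faulty chips, Klymko, Sullivan and Humble [3] gave greedy algorithms. Boothby, King and Roy [1] optimised over L-shaped chains in polynomial time, and observed diminishing returns as the chip grows at a fixed fault rate. Lobe, Schürmann and Stollenwerk [4] optimised over cross-shaped chains by integer programming.

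These methods use chains with a bounded number of straight runs. For fixed $q>0$, a union bound shows that whp every working straight run has length $O(\log n)$. Degrees are bounded, so these methods give cliques of order $O(\log n)$.

Hamilton and Humble [6] list the largest clique minor of faulty hardware as an open question. General minor embedding in faulty Chimera and Pegasus graphs is NP-complete [5]. The site percolation threshold of Chimera with $L=4$ is numerically $p_c\approx0.387$ [9].

For small $q$, reconfiguration methods for faulty arrays [10, 11] can be adapted to give clique minors of linear order, but they do not identify the optimal constant. Li and Müller [12] found the order of the treewidth of the percolated planar grid on both sides of its threshold. Large treewidth alone does not force even a $K_5$ minor.

### New results

For points $z,z'$ of the plane, let $T(z,z')$ be the least number of working qubits met by a curve from $z$ to $z'$. By Kingman's subadditive theorem, $T(0,tz)/t$ converges to a deterministic seminorm $\mu(z)$. Put
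$$\nu_{\rm h}=\inf_s\mu(s,1),\qquad \nu_{\rm v}=\inf_s\mu(1,s),\qquad \nu=\min(\nu_{\rm h},\nu_{\rm v}).$$
These are the minimum-cut densities, or equivalently the maximum-flow constants, for horizontal and vertical flow.

**Theorem 1 (exact yield).** For every wire lattice there are $q_0>0$ and $C$ such that, for every fixed $q\le q_0$,
$$\frac{\operatorname{had}(G_n(p))}{n}\to\nu\quad\text{and}\quad\frac{\operatorname{tw}(G_n(p))}{n}\to\nu\quad\text{in probability},\qquad 1-Cq\le\nu\le1-q .$$
For each fixed $\varepsilon>0$, a randomised $O(n^3)$-time algorithm whp finds a clique minor of order at least $(1-\varepsilon)\operatorname{had}(G_n(p))$ whose chains have $O(n/\varepsilon)$ qubits each.

**Theorem 2 (threshold).** Let $G$ be a symmetric wire lattice with site percolation threshold $p_c$.

1. If $0<p<p_c$, then whp $\operatorname{had}(G_n(p))=\Theta(\sqrt{\log n})$.
2. If $p>p_c$, there is $c>0$ such that whp $G_n(p)$ contains the whole fault-free chip $G_{\lfloor cn\rfloor}$ as a minor. In particular $\operatorname{had}(G_n(p))=\Theta(n)$. A clique minor of this order can be found in polynomial time.

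According to the estimate in [9], Chimera therefore keeps linear clique minors until about 61% of its qubits have failed.

The results are asymptotic and concern qubit faults only. Our $q_0$ is very small. We do not determine the leading constant between $q_0$ and the threshold.

### Idea of the proof of Theorem 1

The projections of the chains onto an axis are pairwise intersecting intervals. Hence some vertical line and some horizontal line meet every chain. To obtain $\nu n$ chains we must carry an essentially maximum flow across both lines, although these lines cross.

Section 3 constructs a continuous layout in which full density occurs only in two thin double wedges, where all chains run parallel. Everywhere else a fixed fraction of the capacity is unused. Section 4 realises the wedges by maximum flows and uses the spare capacity to absorb the faults elsewhere.

## 2. Cuts and flows

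Let $D$ bound the diameter of a qubit. An axis-parallel line is *clean* if its coordinate lies in $2\mathbb Z-\frac14$. A clean vertical line meets exactly one qubit of each horizontal line and no other qubit.

If a rectangle $R$ has clean sides, then $Q\cap R$ is connected or empty for every qubit $Q$. Let $G[R]$ be the intersection graph of the nonempty sets $Q\cap R$ with $Q$ working. A *horizontal crossing* is a path in $G[R]$ from the left side to the right side. Vertical crossings are defined similarly. By planar topology, **every horizontal crossing meets or is adjacent to every vertical crossing.**

A *sublattice* retains only the qubits on a periodic set of lines, including lines of both directions. The definitions above apply to sublattices. The next lemma uses the duality between flows and first-passage percolation, as in [13].

**Lemma 3.** Consider a wire lattice or sublattice whose horizontal lines have density $d$.

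(a) Whp every clean rectangle in $[1,n]^2$ has at least $\nu_{\rm h}h-o(n)$ disjoint horizontal crossings, where $h$ is its height.

(b) $d(1-Cq)\le\nu_{\rm h}\le d(1-q)$, where $C$ depends only on the lattice.

(c) Whp $\operatorname{tw}(G_n(p))\le(\nu_{\rm h}+o(1))n$.

The same statements hold with the directions exchanged.

*Proof.* (a) The function $T$ is subadditive and $T(z,z')=O(|z-z'|+1)$. Convergence on a finite net therefore gives, whp, $T(z,z')=\mu(z'-z)+o(n)$ uniformly over $[1,n]^2$.

Suppose $Z$ meets all horizontal crossings of $R$. By planar duality, some curve from the bottom of $R$ to its top meets no working qubit outside $Z$. Thus $|Z|\ge\nu_{\rm h}h-o(n)$. Apply Menger's theorem.

(b) A clean vertical line gives the upper bound. For the lower bound we may assume $0<q<c$, where $c$ is a small constant.

The retained lines divide the plane into faces indexed by $\mathbb Z^2$. Take a curve from a fixed face to a face $r$ levels higher. Perturb it to avoid the corners of faces without meeting new working qubits. Erasing loops from its sequence of faces gives a path with $\ell$ steps, of which $j$ are horizontal. At each step the curve meets a qubit. Each qubit accounts for at most a constant number $D'$ of steps. So the number of distinct qubits met at these steps is at least
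$$\max(r+j/D',\ \ell/D').$$

Group the faces into vertical stacks of $g=\lfloor c/q\rfloor$ faces. The path visits a connected set of $k$ stacks, where $r/g\le k\le \ell/g+2(j+1)$.

At most $(4e)^k$ connected sets of $k$ stacks contain the starting face, and each touches $O(gk)$ qubits. The probability that more than $k/(4D')$ of these qubits are faulty is at most $(O(c))^{k/(4D')}\le(8e)^{-k}$. So, with probability tending to 1 as $r\to\infty$, this happens for no such set with $k\ge r/g$.

If $\ell\ge4D'r$, the curve then meets at least $\ell/(4D')-1\ge r-1$ working qubits. Otherwise it meets at least
$$r+\frac j{D'}-\frac rg-\frac{j+1}{2D'}\ge r-\frac rg-1 .$$
Hence $\nu_{\rm h}\ge d(1-1/g)$.

(c) Fix $\varepsilon>0$. Choose a period vector $z$ with $z_2>0$ and $\mathbb ET(0,z)\le(\nu_{\rm h}+\varepsilon)z_2$. Restricting curves to a sufficiently large fixed ball raises this expectation by at most $\varepsilon z_2$.

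Let $w$ be a large horizontal period vector. Concatenate optimal restricted polygonal curves between the points $iw+jz$, $j\in\mathbb Z$, and erase loops. This gives well-separated simple curves $\gamma_i$. Let $Z_i$ be the set of working qubits meeting $\gamma_i$.

The costs of the pieces are bounded and finitely dependent. By Hoeffding's inequality, whp every $Z_i$ meeting the chip has at most $(\nu_{\rm h}+2\varepsilon)|I|+o(n)$ qubits in each height interval $I\subseteq[1,n]$.

Let group $i$ consist of $Z_i$ and the working qubits strictly between $\gamma_{i-1}$ and $\gamma_i$. Order the qubits of the chip by group, and within each group by height. Cut this order in group $i$ at height $y$. Apart from $O(1)$ exceptions, an earlier vertex with a later neighbour lies in $Z_{i-1}$ above $y$ or in $Z_i$ below $y$. There are at most $(\nu_{\rm h}+3\varepsilon)n$ such vertices. This bounds the pathwidth, and hence the treewidth. ∎

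## 3. A continuous layout

Put $A=100$ and $S=[-A,A]^2$. Define the double wedges
$$V(\alpha)=\{|x|\le\alpha|y|\},\qquad H(\alpha)=\{|y|\le\alpha|x|\}.$$

A *figure* is a connected union of at most five curves in $S$, each monotone in both coordinates. A measure $m$ on figures has *horizontal density* $a$ if
$$\int\!\!\int_\Gamma f\,|dx|\;dm(\Gamma)=\int_S fa$$
for all continuous $f$. Its vertical density $b$ is defined using $|dy|$.

A *$\delta_0$-shadow* of a figure $\Gamma$ is a path-connected subset of $S$ with two properties. It meets every side of $S$ that $\Gamma$ meets. For each curve $\gamma$ of $\Gamma$, it contains a curve in the $\delta_0$-neighbourhood of $\gamma$ whose ends are within $\delta_0$ of the respective ends of $\gamma$.

**Proposition 4.** There are absolute constants $\theta,\kappa\in(0,10^{-3})$ with the following property. For every $\varepsilon>0$ there are $\delta_0>0$ and a measure $m$ on figures, of total mass at least $2A(1-\varepsilon)$, such that:

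1. $a,b\le1$ everywhere, $a\le1-\kappa$ outside $V(\theta)$, and $b\le1-\kappa$ outside $H(\theta)$.
2. Each figure meets $V(\theta+\delta_0)$ in a single arc of one of its curves. This arc joins the two sides of the wedge, is the graph of a 2-Lipschitz function of $x$, and is horizontal in $V(\theta)$. The same holds for $H$ with coordinates exchanged.
3. No axis-parallel segment of a figure meets both $V(3\theta)$ and $H(3\theta)$. Figures stay at distance at least $\delta_0$ from the origin. They come within $\delta_0$ of a side of $S$ only along perpendicular segments ending on that side.
4. Any two $\delta_0$-shadows of figures intersect, even if the two figures are equal.

*Proof.* Let $\sigma$ be a small absolute constant. Put $\theta=\sigma^2$, $M=A-2\sigma$, $V=V(\theta)$ and $H=H(\theta)$. Implicit constants in this proof are absolute.

**Special figures.** These figures end shortly after crossing an axis, which frees capacity. For $0<t\le1$, let $R_t$ be the union of the polygonal line
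$$(-4t,12t)\to(t,12t)\to(t+1,12t+4)$$
and the full vertical segment $x=(2+t)/4$. Let $L_t$ be its reflection in the $y$-axis. Let $U_t$ and $D_t$ be the reflections of $R_t$ and $L_t$ in the diagonal $x=y$. Give each of the four families the measure $\sigma\,dt$.

Let $a_0$ be their total horizontal density, and put $F(x,y)=\int_{-A}^ya_0(x,y')\,dy'$. The function $F/\sigma$ is continuous, piecewise linear and independent of $\sigma$, because every linear condition on $(t,x,y)$ that defines it involves $t$. Thus $F$ is $O(\sigma)$-Lipschitz. Also, $a_0$ vanishes on $H$ and is independent of $x$ on $V$.

Counting intersections with a vertical line gives $F(x,A)=\sigma(4-s(x))$, where
$$s(x)=\min(|x|/4,1)+\min((|x|-1)_+,1)-2\,\bigl|\{t\in[0,1]:12t\le x\le12t+4\}\bigr| .$$
The subtracted term is $0$ for $x\le0$, equals $x/6$ on $[0,4]$, and is nonincreasing for $x\ge4$. Consequently
$$s\text{ is nondecreasing in }|x|\text{ on each side of }0,\qquad s(x)\ge|x|/300. \tag{1}$$

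**Two potentials.** We spread the freed capacity along each vertical line. The part of that line in $S\setminus(V\cup H)$ has length $\ell(x)=2\min(|x|/\theta,A)-2\theta|x|$. For $x\ne0$, put
$$k(x)=\frac{\sigma s(x)-2\theta|x|}{\ell(x)}.$$
For $|x|\le\theta A$, the function $k$ is constant on each side of $0$ and has order $\sigma\theta$. For $|x|\ge\theta A$, (1) gives an absolute $c>0$ with
$$c\sigma|x|\le k(x)=O(\sigma),\qquad -O(\theta)\le \frac{dk}{d|x|}\le O(\sigma). \tag{2}$$

Define
$$\rho=\begin{cases}1-a_0&\text{on }V,\\ 0&\text{on }H,\\ 1-a_0-k(x)&\text{elsewhere,}\end{cases}\qquad
Y(x,y)=-M+\int_{-A}^y\rho(x,y')\,dy',$$
and put $X(x,y)=Y(y,x)$. The choice of $k$ ensures $Y(x,\pm A)=\pm M$. The function $Y$ is Lipschitz, $Y=y+O(\sigma)$, and almost everywhere
$$Y_y=1+O(\sigma)\text{ off }H,\qquad Y_y=0\text{ on }H,\qquad Y_x=O(\sigma),\qquad Y_x=0\text{ on }V. \tag{3}$$

For the third assertion, differentiate the integral. The boundary of $V$ moves at speed $1/\theta$, but it is present only for $|x|\le\theta A$, where $k=O(\sigma\theta)$. All other terms are $O(\sigma)$ by (2) and the bound on $F$. For the fourth assertion, integrate from the nearer horizontal side of $S$, staying inside $V$.

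For $|x|\ge16$, the function $\rho$ is even in $y$. Hence $Y=0$ on $H\cap\{|x|\ge16\}$. The symmetric statements hold for $X$.

**Background figures.** Put $u=Y-X$ and $v=Y+X$. This is the sum-and-difference device from two-commodity flow theory [14].

By (3), the level sets of $u$ are increasing curves and those of $v$ are decreasing curves. Both are horizontal in $V$ and vertical in $H$, and have slopes $\pm1+O(\sigma)$ elsewhere. For $|c|<M$, take the arcs
$$\{u=c,\ |v|\le M\}\quad\text{and}\quad\{v=c,\ |u|\le M\},$$
and give each family the measure $dc/2$. These arcs lie in $\Delta=\{|X|+|Y|\le M\}$. Their total horizontal density there is $(u_y+v_y)/2=\rho$. Their vertical density is likewise $X_x$.

The arcs end before reaching $\partial S$. For example, at a point of the top side with $u=c$ we have $v=2M-c>M$.

Consider the upper right ends $z(\tau)=(x(\tau),y(\tau))$, parametrised by $(X,Y)=(\tau,M-\tau)$ for $0<\tau<M$. They carry the measure $d\tau$. They satisfy $x+y=A+O(\sigma)$ and $X,Y>0$. Since $X$ and $Y$ vanish on the outer parts of their respective wedges, these ends lie in the convex sector $\{x\ge\theta y,\ y\ge\theta x\}$.

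On this sector, $(X,Y)$ differs from the identity by an $O(\sigma)$-Lipschitz map. It sends $(\theta A,A)$ to $(0,M)$ and $(A,\theta A)$ to $(M,0)$. So $z(\tau)$ runs between these two points, with
$$x'=1+O(\sigma),\qquad y'=-1+O(\sigma).$$
In particular, $x(\tau),y(\tau)>\theta A$ and $A-y(\tau)\le2x(\tau)$.

Attach two straight *arms* at $z(\tau)$, one going to the top side and one to the right side. Do the same at the ends in the other three quadrants. An arc with its four arms is a *background figure*. It meets all four sides of $S$. The total mass of all figures is $2M+4\sigma=2A$.

**Densities.** In $\Delta$, the total horizontal density is $\rho+a_0$. This equals $1$ on $V$, $0$ on $H$ and $1-k$ elsewhere.

The arms lie outside the wedges and outside the interior of $\Delta$. In the upper right quadrant, their horizontal density at height $y(\tau)$ is $1/|y'(\tau)|$. In the region $x+y\ge90$, $x,y\ge\theta A$, the function $a_0$ depends only on $y$. Integrating from the top side therefore gives $Y_x=(A-y)k'(x)$ there.

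Differentiate $Y(z(\tau))=M-\tau$ and use (2). With $k=k(x(\tau))$ we get
$$(1-a_0-k)\,|y'|=1+Y_xx'\ge1-O(\theta x)\ge1-k/2 .$$
The total horizontal density along the arm is therefore at most
$$a_0+\frac{1-a_0-k}{1-k/2}\le1-k/2 .$$
The other quadrants are treated identically, and vertical densities follow by symmetry. This proves property 1 with $\kappa$ of order $\sigma\theta$.

Now discard the special figures with $t<\varepsilon'$, the background figures with $|c|>M-\varepsilon'$, and all figures within $\varepsilon'$ of the origin. This removes mass $O(\varepsilon')$. Take $\varepsilon'$ small in terms of $\varepsilon$. Properties 2 and 3 follow from the descriptions above once $\delta_0$ is small enough.

**Intersections.** A path from left to right in $S$ meets every path from top to bottom. This proves property 4 except for pairs among the $R,L$ figures, and the symmetric pairs among the $U,D$ figures.

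The polygonal line of $R_t$ spans $0\le x\le1$. Its shadow therefore meets the shadow of the vertical segment of any $R_{t'}$. The same argument handles two $L$ figures. It also handles $R_t,L_{t'}$ when $\max(t,t')\ge\frac14$.

In the remaining case, the polygonal lines of $R_t$ and $L_{t'}$ both cross the strip $-4t\le x\le4t'$.

- At the left side, $R_t$ has height $12t$ and $L_{t'}$ has height at least $16t$.
- At the right side, $L_{t'}$ has height $12t'$ and $R_t$ has height at least $16t'$.

Their order is reversed with margin at least $4\varepsilon'$. For small $\delta_0$, their shadows contain curves crossing a slightly narrower strip with reversed order, so they intersect. ∎

## 4. Proof of Theorem 1

Lemma 3 gives the upper bounds and the estimates on $\nu$. It remains to construct $(1-O(\varepsilon))\nu n$ chains.

Fix an absolute constant $\beta$ much smaller than $\kappa\theta$, and an integer $b_0\ge12/\beta$. Let $G^{\rm h}$ be the sublattice formed by the horizontal lines $y\notin b_0\mathbb Z$ and the vertical lines $x\in b_0\mathbb Z$. Let $G^{\rm v}$ consist of all remaining qubits. By Lemma 3(b), we can choose $q_0$ so that, for $q\le q_0$,
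$$\nu_{\rm h}(G^{\rm h})\ge1-\beta/6,\qquad \nu_{\rm v}(G^{\rm v})\ge1-\beta/6. \tag{4}$$
Then also $\nu\ge1-\beta/6$. **This choice of $q_0$ does not depend on $\varepsilon$.**

Fix $\varepsilon<\frac14$ and take $m,\delta_0$ from Proposition 4. Choose positive constants $\delta$, $r$, $\zeta$ and $\lambda-1$, each sufficiently small in terms of all earlier ones. Put $\theta_\pm=\theta(1\pm\delta)$, and arrange that $\theta_-$ is an integer power of $\lambda$. Every construction below is also performed with the axes exchanged and in all reflected positions.

### Step 1. Cells, tracks and tunnels

Divide $S$ into rows, columns and cells by the lines $x=\pm A\lambda^{-i}$ and $y=\pm A\lambda^{-i}$. Stop once $A\lambda^{-i}<\theta\delta_0/100$. The number of cells does not depend on $n$.

Each row $w\le y\le\lambda w$ with $w\ge\delta_0/4$ contains a *tunnel*, namely its part with $|x|\le\theta_-\lambda w$. A tunnel is a union of cells. Its first and last columns are its *end columns*, and their width is $\theta_-$ times the height of the row. Its *inner side* is the side $y=w$. The tunnel in the next row towards the origin is one column shorter at each end.

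Scale $S$ onto a clean square of side $n-O(1)$ in $[1,n]^2$, and let $\Lambda$ be the scale factor. Shrink the rows and columns by $O(1)$, keeping the outer boundary fixed, so that they have clean sides and are separated by gaps wider than $D$. We continue to use the coordinates of $S$ for positions. The symbol $h$ denotes the height of the row under discussion in lattice units, before shrinking.

By (4) and Lemma 3(a), whp each row has $(1-\beta/6)h-o(n)$ disjoint horizontal crossings in $G^{\rm h}$. Mark at most four vertical lines for the row: the two ends of its own tunnel, and the inner sides of the vertical tunnels for which it is an end row.

A marked line meets at most $h+1$ qubits in the row, and every crossing uses one of them. So at most $\beta h/6+o(n)$ crossings use more than one qubit on that line. Discard these crossings for each marked line. Keep $\lceil(1-\beta)h\rceil$ of the rest, and call them *tracks*.

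Choose vertical tracks in $G^{\rm v}$ in the same way. All tracks are pairwise disjoint.

At each end of a horizontal tunnel $B$ we define two kinds of terminals.

- The *main terminals* are the qubits of the row's tracks on that end.
- Designate $\lceil\beta h\rceil$ vertical tracks of the end column as *auxiliary*. Their qubits on the inner side of $B$ are the *auxiliary terminals*.

**Claim.** Whp, $G[B]$ contains $\nu h-o(n)$ disjoint paths from the left terminals to the right terminals.

*Proof.* Let $Z$ separate the two terminal sets. It meets every horizontal track of the row. Each auxiliary track contains a vertical crossing of $B$ starting at its terminal. If $Z$ meets all these crossings at one end, then $|Z|\ge(1-\beta)h+\beta h=h$.

Otherwise, an auxiliary crossing at each end avoids $Z$. Any horizontal crossing of $B$ avoiding $Z$ would meet or be adjacent to both, and would connect the terminal sets. So $Z$ meets all horizontal crossings of $B$, and $|Z|\ge\nu h-o(n)$ by Lemma 3(a). Apply Menger's theorem. ∎

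Keep $f=\lfloor(1-\varepsilon)\nu h\rfloor$ such paths in each tunnel. The *type* of a path records whether each of its ends is main or auxiliary. We have no control over how these paths pair the terminals, and will not need any.

### Step 2. Random rectilinear figures

Sample $\lfloor(1-\varepsilon)^2\nu\Lambda|m|\rfloor$ figures independently from $m/|m|$, where $|m|$ is the total mass. Their number is at least $(1-\varepsilon)^3\nu n-O(1)$.

Replace the parts of each curve that are not axis-parallel by inscribed monotone staircases with steps of length at most $\zeta$. Translate each figure by an independent random vector with a continuous density $\varphi$ supported in the ball of radius $r$. Prolong or shorten the segments that ended on $\partial S$ so that they still end there.

Each figure now has a bounded number of segments and is connected through intersections of perpendicular segments. It crosses $V(\theta(1-\delta/2))$ along a single horizontal segment. It therefore passes straight through one horizontal tunnel, and similarly through one vertical tunnel. Outside the tunnels it avoids the central row and column.

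Passing to staircases moves each element of horizontal length by at most $\zeta$. So the expected horizontal density is determined by $a*\varphi$, up to an error that tends uniformly to zero with $\zeta$. Here $a$ is continued past $\partial S$ along the prolonged segments.

A horizontal segment meeting a cell either meets the cell's left side or has an endpoint inside it. The second event has probability bounded by a constant times the unscaled area of the cell. Its contribution is negligible as $\lambda\to1$.

Consequently, the expected number of horizontal segments meeting a cell outside the central row and column is at most
$$\begin{cases}(1-\varepsilon)^2\nu h\,(1+\eta)&\text{always},\\ (1-\varepsilon)^2\nu h\,(1-\kappa+\eta)&\text{if the cell is not contained in }V(\theta_+).\end{cases}\tag{5}$$
Here $\eta$ can be made arbitrarily small. For the second bound, note that such a cell, if any figure can meet it, has distance more than $r+\zeta$ from $V(\theta)$.

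### Step 3. Bypasses

For each passage of a figure through a tunnel, independently choose the type of a uniformly random one of its $f$ paths. Conditional on the figure, a given end is
$$\text{main with probability at most }\frac{1-\beta}{(1-\varepsilon)\nu}+o(1),\qquad\text{auxiliary with probability at most }2\beta. \tag{6}$$

Suppose a figure passes through a tunnel at height $y_0>0$ and its right end is auxiliary. Add the *bypass*
$$(\theta_-y_0,\ y_0)\to(\theta_-y_0,\ (1-4\delta)y_0)\to((1+4\delta)\theta y_0,\ (1-4\delta)y_0),$$
and continue it upwards until it meets the figure. Delete the old portion between the two ends of the bypass.

The bypass starts in the end column and leaves the tunnel through its inner side. By property 2, it rejoins the figure at a height within $\delta y_0$ of $y_0$. Both this meeting point and the horizontal segment of the bypass lie outside $V(\theta_+)$. Thus **on this side, the figure no longer has any horizontal segment in $V(\theta_+)$ outside the tunnel.** The bypass lies in $V(2\theta)$ and meets no other tunnel.

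The constant coordinate of each bypass segment is $y_0$ multiplied by a factor of at least $\theta/2$. By (5) and (6), bypasses therefore add $O(\beta/\theta)h$ to the expected number of horizontal segments meeting any cell. The same holds for vertical segments, with the column width in place of $h$. The implicit constant is absolute.

Now remove the parts of all figures inside tunnels. The *load* of a remaining cell is the number of horizontal segments meeting it. For a cell contained in $V(\theta_+)$, multiply the first bounds in (5) and (6). For any other cell, add the bypass contribution to the second bound in (5). By Hoeffding's inequality, whp every load is at most
$$\begin{cases}(1-\varepsilon/2)(1-\beta)h&\text{in cells contained in }V(\theta_+),\\ (1-\kappa/2)h&\text{in all other cells.}\end{cases}\tag{7}$$

The expected number of figures using a tunnel is at most $f$. Hence the expected demand for each type is at most the number of paths of that type. After discarding $o(n)$ figures, whp we can assign distinct tunnel paths of the requested types to all passages.

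### Step 4. Assigning tracks

We assign a track to each segment so that segments meeting a common cell get different tracks. A segment ending at a tunnel must get the track of its assigned terminal.

Consider one half of a row. Prescribed tracks occur in at most two places. Near the $y$-axis there are segments attached to main terminals. Farther out there are segments attached to the auxiliary terminals of one vertical tunnel. The latter lie in $H(2\theta)$, and there are at most $2\beta h/\theta$ auxiliary tracks.

By property 3 and the smallness of $r$, $\zeta$ and the cells, a segment meeting a cell contained in $V(\theta_+)$ shares no cell with these auxiliary segments. In particular, the prescribed assignments are compatible.

Process the other segments in order of their ends nearest the $y$-axis. Call a track *free* if it is not already assigned to a segment meeting the first cell of the current segment.

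- If that cell is contained in $V(\theta_+)$, choose any free track. One exists by (7).
- Otherwise choose a free track that is not auxiliary. One exists because $1-\kappa/2<1-\beta-2\beta/\theta$.

This is greedy interval colouring, and it gives the required assignment.

### Step 5. The chains

For each segment, take the rectangle spanned by the cells it meets. If the segment ends at a tunnel, extend this rectangle across the gap to the tunnel. Represent the segment by a minimal subpath of its track that crosses this rectangle in the direction of the segment.

Different subpaths on one track are disjoint, because their rectangles are more than $D$ apart. A subpath attached to a tunnel ends at the assigned terminal, since the track has only one qubit on the marked line. No other qubit of any subpath meets a tunnel. Different tunnels share no qubits.

For each figure, take the union of its subpaths and its two tunnel paths. These sets are pairwise disjoint. Each is connected, since perpendicular segments that intersect are represented by crossings of a common cell.

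Within $S$, the union of the qubits of each set is a $\delta_0$-shadow of the original figure, because $\delta$, $r$, $\zeta$ and the cells are small. By property 4, any two of these unions intersect. The sets are therefore pairwise adjacent. We have found a clique minor of order $(1-\varepsilon)^3\nu n-o(n)$.

For fixed $\varepsilon$, there are finitely many cell patterns of figures, and their probabilities can be fixed in advance to sufficient accuracy. The algorithm need not know $\nu$: it can use the least ratio of flow to width among the tunnels. Its main cost is a bounded number of maximum-flow computations, each with $O(n)$ augmentations in a graph of size $O(n^2)$.

Finally, the chip has $O(n^2)$ qubits. Discarding the largest $\varepsilon$-fraction of the chains leaves chains of size $O(n/\varepsilon)$. Rescaling $\varepsilon$ completes the proof. ∎

## 5. Proof of Theorem 2

### Below the threshold

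For $p<p_c$, cluster sizes have an exponential tail [16]. Whp all components of $G_n(p)$ then have $O(\log n)$ vertices and edges. A $K_k$ minor needs $\binom k2$ edges in one component, so $k=O(\sqrt{\log n})$.

Conversely, for a small constant $c$, a square of side $c\sqrt{\log n}$ is fault-free with probability at least $n^{-1}$. There are $\Omega(n^2/\log n)$ independent such squares. Whp one is fault-free, and it contains a clique minor of order $\Omega(\sqrt{\log n})$.

### Crossings above the threshold

Assume $p_c<p<1$. Let $K$ be the union of the working qubits.

**Lemma 5.** For a fixed aspect ratio, a rectangle with shorter side $r$ is crossed lengthwise by a path in $K$ with probability at least $1-Ce^{-cr}$.

*Proof.* We adapt an argument of Duminil-Copin, Sidoravicius and Tassion [15]. We use the following consequence of Harris's inequality. If the union of $j$ increasing events fails with probability $\xi$, then the product of their failure probabilities is at most $\xi$. In particular, one of them fails with probability at most $\xi^{1/j}$.

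Rescale so that the periods include $\mathbb Z^2$ and the centre of symmetry is the origin. Put $Q_m=[-m,m]^2$. Let $\epsilon^{16}$ be the probability that $Q_m$ meets no unbounded component of $K$. Then $\epsilon\to0$ as $m\to\infty$.

For an integer $N>m$, let $E_N(I)$ be the event that $K\cap Q_N$ joins $Q_m$ to $\{N\}\times I$. By symmetry, $E_N([0,N])$ fails with probability at most $\epsilon^2$.

Let $\alpha_N$ be the least nonnegative integer such that $E_N([0,\alpha_N])$ fails with probability at most $\epsilon$. For large $m$ we have $3\le\alpha_N\le N$, since all qubits meeting a segment of length 2 are faulty with probability bounded below. By minimality and Harris's inequality, $E_N([\alpha_N-1,N])$ also fails with probability at most $\epsilon$.

Since $\alpha_N\le N$, there are arbitrarily large $N$ with $\alpha_{3N}\le4\alpha_N$. For such $N$, twelve integer translates of $[0,\alpha_N-2]$ cover $[0,\alpha_{3N}]$. So, for some integer $0\le y\le3N$, the event $E_{3N}(y+[0,\alpha_N-2])$ fails with probability at most $\epsilon^{1/12}$.

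Translate this event by $z=(-2N,-y)$. It gives a path in the half-plane $x\le N$ from $z+Q_m$, which lies outside $Q_N$, to $\{N\}\times[0,\alpha_N-2]$.

The event $E_N([\alpha_N-1,N])$ and its reflection give paths in $Q_N$ from $Q_m$ that end above and below this interval. The first path must meet one of them or $Q_m$. Hence $K\cap Q_{7N}$ joins $z+Q_m$ to $Q_m$ with probability tending to 1 as $m\to\infty$.

The infinite cluster is unique [17]. So for fixed $m$, with probability tending to 1 as $N\to\infty$, all paths in $K\cap Q_N$ from $Q_m$ to $\partial Q_N$ are connected within $K\cap Q_N$.

By translation and reflection, we can now join $Q_m$ to $(2N,y)+Q_m$, and that box to $(4N,0)+Q_m$. Require the uniqueness event at all three boxes. Declare an edge of $4N\mathbb Z^2$ open if the corresponding translated or rotated events hold.

This edge process has a dependence range, in lattice steps, bounded independently of $m$ and $N$. Its density can be made arbitrarily close to 1. Every open path is followed within distance $O(N)$ by a path in $K$. The usual count of closed dual paths proves the lemma. ∎

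### Disjoint crossings

Return to the original scale. We need horizontal and vertical paths that cross without sharing a qubit.

Put $r_j=2^jR$. Consider the event that, for every $j\ge0$, the set $K$ crosses
$$[r_j,4r_j]\times[-r_j/20,r_j/20]\ \text{ horizontally}\quad\text{and}\quad[r_j,2r_j]\times[-r_j/20,r_j/20]\ \text{ vertically}.$$
Require the same in the three rotated directions. Require also that all qubits on the two axes within distance $2R$ of the origin work. For large $R$, this event has positive probability, by Lemma 5 and Harris's inequality.

On this event, the horizontal axis qubits and the crossings in the two horizontal directions form a connected set. It is unbounded to the left and right and stays within distance $D$ of $\{|y|\le|x|/20\}$. The corresponding vertical set shares no qubit with it when $R$ is large.

Let $B$ be a large multiple of the period. By ergodicity, with probability tending to 1 as $B\to\infty$, this event occurs after some period translation by a vector in $[-B/100,B/100]^2$. In that case
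$$[-B/3,B/3]\times[-B/20,B/20]$$
and its rotation have vertex-disjoint lengthwise crossings. Call such a pair a *junction*. The existence of a junction is a local event, and its two paths are adjacent.

### Building the minor

Look for a junction at each point of $B\mathbb Z^2$. Between the junctions at $0$ and $(B,0)$, look for a *connector*. This consists of a horizontal crossing of $[B/4,3B/4]\times[-B/20,B/20]$ and vertical crossings of its two end rectangles of width $B/12$. It connects the two horizontal junction paths and is disjoint from all other junction paths and connectors. Define the remaining connectors by translation and rotation.

Contract each junction path to a vertex and reduce each connector to an edge. This gives a subgraph of the Chimera lattice with $L=1$ as a minor.

Group the junction positions into $2\times2$ blocks. Call a block *good* if its four junctions and all incident connectors exist. In a good block, merge the horizontal paths of the first row with the vertical paths of the first column. Do the same for the second row and column. This exhibits $W\square K_2$ as a minor, where $W$ is the subgraph of the square grid induced by the good blocks and $\square$ is the Cartesian product.

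Good blocks form a finitely dependent process whose density tends to 1 as $B\to\infty$. For large fixed $B$, this process dominates supercritical independent site percolation [18]. By [19, Theorem 11.1], whp $W$ has $\Omega(n)$ disjoint horizontal crossings and $\Omega(n)$ disjoint vertical crossings.

Put the horizontal crossings in one layer of $W\square K_2$ and the vertical crossings in the other. Pairing them gives a clique minor of order $\Omega(n)$. Finding it requires only searches in boxes of bounded size and two flow computations.

Finally, the unions of one horizontal and one vertical crossing form a bramble of order $\Omega(n)$ in $W$. So $\operatorname{tw}(W)=\Omega(n)$. A planar graph of treewidth $t$ has a grid minor of side $\Omega(t)$ [20]. Hence $G_n(p)$ contains a two-layer grid of side $g=\Omega(n)$ as a minor.

This two-layer grid contains $G_{g-O(1)}$ as a minor. Represent each horizontal qubit by its integer points in the first layer, and each vertical qubit by its integer points in the second. The upper bound $\operatorname{had}(G_n(p))=O(n)$ follows from Lemma 3. ∎
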